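# Local associative superproducts for general Poisson superbrackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which deformations of superspace can be written with finitely many spacetime derivatives. Consider a smooth Poisson superbracket whose odd block has constant rank, with arbitrary dependence on the even and odd coordinates. Its Kontsevich product is equivalent to such a local product if and only if the bracket vanishes on the body and the even coordinates act nilpotently on the kernel of the odd block. We construct the local product and bound its number of derivatives by a function of the odd dimension alone. We also give a necessary and sufficient condition for star products in every other equivalence class, which applies near each point of a dense open set. It yields an obstruction resembling a gauge anomaly, and for constant diagonal brackets this is the only obstruction.

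## I. Introduction

String backgrounds deform superspace in two quite different ways. A constant $B$-field produces the Moyal product, whose infinitely many derivatives make the resulting field theory nonlocal [2]. A constant graviphoton field deforms the odd coordinates, and the product stops after finitely many terms [3]. The deformed Lagrangian then remains local. The same happens for other constant nilpotent deformations [4–6], and when the anticommutators of the odd coordinates are functions of commuting chiral coordinates [7].

To reach general nonconstant backgrounds, De Castro, Martín, Quevedo and Restuccia [1] extended Fedosov's construction [8] to supersymplectic forms. After dropping the spacetime block of the form, they recovered the truncated product of chiral superspace and traced its truncation to the nilpotency of the odd variables. Formal products on symplectic supermanifolds were constructed earlier by Bordemann [9], and later by Amabel and by Xiao [10]. The formality theorem of Kontsevich [11], in the graded version of Cattaneo and Felder [12], quantizes every Poisson superbracket.

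These general constructions put no bound on the number of derivatives. Nilpotency of the odd variables does not provide one: already $[x,\theta]=\hbar\theta$ makes $\theta$ shift the argument of a function of $x$. Without odd coordinates, Rubio showed that a local associative product is a multiple of the pointwise one [13]. We know of no corresponding criterion for superspace, and in this paper we give one.

Write an even Poisson superbracket $\pi$ in $p$ even and $q$ odd coordinates as

$$
\{x^m,x^n\}=\Theta^{mn}+O(\theta^2),\qquad
\{x^m,\theta^a\}=(\Psi^m)^a{}_b\,\theta^b+O(\theta^3),\qquad
\{\theta^a,\theta^b\}=C^{ab}+O(\theta^2). \tag{1}
$$

Here $\Theta,\Psi,C$ and the omitted coefficients are smooth functions of $x$. When $\Theta=0$, the matrices $\Psi^m$ preserve $\ker C$. We call $\pi$ *nilpotent* if $\Theta=0$ and every $\Psi^m(x)$ is nilpotent on $\ker C(x)$.

**Theorem 1.** *Let $C$ have constant rank on a contractible open set $U\subset\mathbb R^p$. The Kontsevich product of $\pi$ is equivalent to a local product if and only if $\pi$ is nilpotent. In that case the local product can be chosen with at most*

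$$N(q)=(q^3+1)(1+q/2)^2+q$$

*spacetime derivatives on each factor, at all orders in $\hbar$.*

The nondegenerate odd forms of [1] are the case $\Theta=0$, $\ker C=0$. The theorem allows any constant rank, mixed brackets whose Jordan type varies from point to point, and arbitrary higher terms in $\theta$.

Section II reviews star products on superspace. Section III states a criterion for an arbitrary equivalence class, Theorem 2, and constructs the local products. Section IV proves that the criterion is necessary. Section V deduces Theorem 1 and shows by examples that its hypotheses cannot be dropped.

## II. Star products on superspace

Let $U\subset\mathbb R^p$ be open and contractible, and let $\mathcal O=C^\infty(U)\otimes\Lambda[\theta^1,\dots,\theta^q]$ be the algebra of complex superfields. We write $J$ for the ideal generated by the $\theta^a$, in $\mathcal O$ or in $\mathcal O[[\hbar]]$.

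A *star product* is an even associative $\mathbb C[[\hbar]]$-bilinear product with unit $1$,

$$f\star g=fg+\sum_{r\ge1}\hbar^rM_r(f,g),$$

where the $M_r$ are bidifferential operators. It *quantizes* $\pi$ if its graded commutator is $\hbar\pi+O(\hbar^2)$. The *order* of an operator counts only derivatives with respect to $x$. A product is *local* if, on each compact subset of $U$, the orders of the $M_r$ are bounded independently of $r$. An *equivalence* is an even operator $T=1+\sum_{r\ge1}\hbar^rT_r$ with differential $T_r$ and $T1=1$. The orders of the $T_r$ may grow with $r$.

A *change of coordinates* is a substitution

$$x\mapsto x+O(\theta^2),\qquad \theta\mapsto g(x)\theta+O(\theta^3),$$

with coefficients in $C^\infty(U)[[\hbar]]$ and $g$ invertible. By Taylor's formula, it and its inverse have order at most $q/2$. It therefore preserves locality and raises the order of a product by at most $q$.

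Suppose $\Theta=0$. The Jacobi identity says that $\Psi^m$ is antisymmetric for the form $C$, so it preserves $\ker C$. Adding a term $O(\theta^2)$ to $x^m$ changes $\Psi^m$ by a matrix which vanishes on $\ker C$. Nilpotency of $\pi$ is thus independent of the coordinates.

A *formal bracket* is a Poisson bracket $\Pi=\hbar\pi+\hbar^2\pi_2+\cdots$. Its coefficients $\Theta_\Pi,\Psi_\Pi,C_\Pi$ are defined as in (1). We use the following consequences of the formality theorem [11,12]; the last two are explained in the Appendix.

- **(K1)** Each $\Pi$ defines a star product $K(\Pi)$ quantizing $\pi$. Every term of $K(\Pi)$ is a numerical multiple of a contraction of derivatives of copies of $\Pi$ with derivatives of the two factors. In particular, if the $\theta^a$ are given weights, the weights of the terms of $\Pi$ add up in each contraction.
- **(K2)** Every star product is equivalent to some $K(\Pi)$. The *Kontsevich product* of $\pi$ is $K(\hbar\pi)$.
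- **(K3)** For a change of coordinates $\varphi$, the products $K(\Pi)$ and $K(\varphi\Pi)$ are isomorphic through an equivalence followed by $\varphi|_{\hbar=0}$.
- **(K4)** If $\Pi$ is the sum of a constant bracket and a bracket in a disjoint set of variables, then $K(\Pi)$ is the graded tensor product of their products.

We give $\theta^a$ *degree* $1$ and $\partial/\partial\theta^a$ degree $-1$. The terms of $\Pi$ have even degree, and $C_\Pi$ is the only one of negative degree.

If $C_\Pi=0$, then (K1) gives $J^k\star J^l\subset J^{k+l}$. The associated graded algebra is $K(\Pi_0)$, where $\Pi_0$ is the part of $\Pi$ of degree zero. We put $\mathrm{gr}^k=J^k/J^{k+1}$ and $B=\mathrm{gr}^0$, both with the induced deformed multiplication.

## III. Local superproducts

### A. The transverse algebra

We first separate the directions in which the odd coordinates form a Clifford algebra. The next lemma is the odd case of the splitting theorems of Kostant and Weinstein [14].

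**Lemma 1.** *Suppose that $C_\Pi/\hbar$, reduced modulo $\hbar$, has constant rank $r$. There are coordinates $(\tilde x,\eta^1,\dots,\eta^r,\tilde\theta)$ in which $\Pi$ is the sum of the bracket $\Pi(\eta^i,\eta^j)=2\hbar\delta^{ij}$ and a formal bracket $\Pi_1$ in $(\tilde x,\tilde\theta)$ alone. If $\Pi=\hbar\pi$, these coordinates do not depend on $\hbar$.*

*Proof.* Write $\{\,,\}=\Pi/\hbar$. Since $U$ is contractible, we may choose the odd frame so that $C_\Pi/\hbar\equiv\mathrm{diag}(2,\dots,2,0,\dots,0)$ modulo $\hbar$.

For $r>0$ put $h=\frac12\{\theta^1,\theta^1\}$. The Jacobi identity gives $\{\theta^1,h\}=0$, so $\eta=h^{-1/2}\theta^1$ satisfies $\{\eta,\eta\}=2$. The odd derivation $D=\frac12\{\eta,\cdot\}$ obeys $D^2=0$ and $D\eta=1$. Hence $f\mapsto f-\eta Df$ is an algebra homomorphism into $\ker D$.

Apply this homomorphism to the remaining coordinates. In the new coordinates $D=\partial/\partial\eta$. Since $\ker D$ is closed under the bracket, $\eta$ has been split off. Repeat the step $r$ times. ∎

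By (K3) and (K4), $K(\Pi)\cong\mathrm{Cl}_r\otimes K(\Pi_1)$. Here $\mathrm{Cl}_r$ is the Clifford algebra with relations $\eta^i\star\eta^j+\eta^j\star\eta^i=2\hbar\delta^{ij}$.

Further anticommutators may appear at higher orders in $\hbar$. Let $e_k(x)\in\mathbb N\cup\{\infty\}$ be the least order in $\hbar$ of a $k\times k$ minor of $C_\Pi(x)$. We say that $\Pi$ has *constant type* if all the $e_k$ are constant. For $\Pi=\hbar\pi$ this means that $C$ has constant rank. The $e_k$ are upper semicontinuous, so every $\Pi$ has constant type near each point of a dense open set.

Let $\Pi$ have constant type, with $C_\Pi\neq0$. We proceed according to the value of $e_1$.

- If $e_1=1$, we apply Lemma 1. The bracket $\Pi_1$ has fewer odd coordinates. It has constant type, because $C_\Pi$ changes by a congruence and so keeps its elementary divisors.
- If $e_1>1$, we substitute $\theta\mapsto\hbar^\kappa\theta$ with $\kappa=(e_1-1)/2$. Terms of degree $d$ acquire a factor $\hbar^{\kappa d}$, and we obtain a formal bracket $\Pi^\flat$ with $e_1=1$. By (K1), the operator $\varrho=\hbar^{\kappa\deg}$ is an isomorphism $K(\Pi)\to K(\Pi^\flat)$ once $\hbar^{1/2}$ is inverted.

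After finitely many steps we reach a bracket $\Pi^\perp$ with $C_{\Pi^\perp}=0$, and an isomorphism

$$
K(\Pi)[\hbar^{-1/2}]\;\cong\;\big(\mathrm{Cl}_r\otimes K(\Pi^\perp)\big)[\hbar^{-1/2}], \tag{2}
$$

where $r$ is now the total number of directions split off. We call $K(\Pi^\perp)$ the *transverse algebra*. For an algebra with $C_\Pi=0$, consider the condition

> **(N)** $B$ is commutative, and each $\operatorname{ad}x^m=[x^m,\cdot\,]_\star$ is nilpotent on $\mathrm{gr}^1$.

**Theorem 2.** *Let $\Pi$ have constant type. Then $K(\Pi)$ is equivalent to a local product if and only if its transverse algebra satisfies* (N).

By (K2) this decides the question for every star product near each point of a dense open set. The rest of this section proves sufficiency.

### B. A local product through Weyl ordering

**Lemma 2.** *Suppose that $C_\Pi=0$ and that $K(\Pi)$ satisfies* (N)*. Put $\nu=q^3+1$. Then $K(\Pi)$ is equivalent to a product of order at most $\nu(1+q/2)^2$.*

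*Proof.* We divide the argument into four steps.

*Step 1: nested commutators vanish.* Since $B$ is commutative, $[x^m,x^n]_\star$ lies in $J$, and by parity in $J^2$. Thus the $\operatorname{ad}x^m$ induce commuting $B$-linear maps of each $\mathrm{gr}^k$.

The module $\mathrm{gr}^1$ is free of rank $q$ over $B$, and $B$ has no nonzero nilpotent elements. Commuting nilpotent matrices can be triangularized simultaneously over each residue field of $B$. Hence any product of $q$ of the $\operatorname{ad}x^m$ vanishes on $\mathrm{gr}^1$.

By the Leibniz rule, any product of $k(q-1)+1$ of them vanishes on $\mathrm{gr}^k$. Summing over $0\le k\le q$, any product of $\nu$ of them vanishes on the whole algebra.

*Step 2: the equivalence.* Let $E(k)=\exp_\star(k\cdot x)$, a formal series in $k=(k_1,\dots,k_p)$. Write $E(k)=e^{k\cdot x}S(k)$. Then

$$
\frac{d}{dt}S(tk)=\sum_{r\ge1}\hbar^r e^{-tk\cdot x}M_r\big(k\cdot x,\;e^{tk\cdot x}S(tk)\big),\qquad S(0)=1 .
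$$

By induction, each coefficient of $S$ in $\hbar$ is a polynomial in $k$. Replacing $k$ by $\partial_x$, placed on the right, gives a series of differential operators $T_0=1+O(\hbar)$ with $T_0(e^{k\cdot x})=E(k)$. Define

$$
T\Big(\sum_I u_I\theta^I\Big)=\sum_I T_0(u_I)\star\theta^I,\qquad u_I\in C^\infty(U)[[\hbar]].
$$

This is an equivalence, and both $T$ and $T^{-1}$ preserve each $J^k$.

*Step 3: finite multiplication rules.* Put $X=k\cdot x$ and $Y=l\cdot x$. The series $G(t)=E(-tk-tl)\star E(tk)\star E(tl)$ solves

$$
\dot G=G\star A(t),\qquad A(t)=e^{-t\operatorname{ad}Y}\big(1-e^{-t\operatorname{ad}X}\big)Y .
$$

By Step 1, $A(t)$ is a polynomial in $(k,l)$ of degree at most $\nu$, with coefficients in $J^2$. The Dyson series for $G$ therefore has at most $q/2$ factors. So $G(1)-1$ is a polynomial of degree at most $\nu q/2$, with coefficients in $J^2$. For any superfields $a,b$,

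$$
E(k)\star a\star E(l)\star b=E(k+l)\star G(1)\star\big(e^{-\operatorname{ad}Y}a\big)\star b .
$$

Bidifferential operators are determined by their values on polynomials. Hence, for all $u,v\in C^\infty(U)[[\hbar]]$,

$$
T_0(u)\star T_0(v)=T_0(uv)+\sum_{|\alpha|+|\beta|\le\nu q/2}T_0(\partial^\alpha u\,\partial^\beta v)\star g_{\alpha\beta}, \tag{3}
$$

$$
T_0(u)\star a\star T_0(v)\star b=\sum_{|\alpha|+|\beta|\le\nu(1+q/2)}T_0(\partial^\alpha u\,\partial^\beta v)\star P_{\alpha\beta}(a,b). \tag{4}
$$

The superfields $g_{\alpha\beta}\in J^2$ and $P_{\alpha\beta}(a,b)$ do not depend on $u$ and $v$.

*Step 4: the order.* For a fixed superfield $c$, let $L_c(u)=T^{-1}(T_0(u)\star c)$. If $c\in J^j$, write $c=\sum_{|I|\ge j}T_0(h_I)\star\theta^I$. Equation (3) gives

$$
L_c(u)=\sum_I u\,h_I\theta^I+\sum_{I,\alpha,\beta}L_{g_{\alpha\beta}\star\theta^I}\big(\partial^\alpha u\,\partial^\beta h_I\big).
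$$

The subscripts on the right lie in $J^{j+2}$. The recursion ends after at most $q/2$ steps, so every $L_c$ has order at most $\nu q^2/4$.

By (4), the transformed product $f\star'g=T^{-1}(Tf\star Tg)$ is

$$
(u\theta^I)\star'(v\theta^{I'})=\sum_{\alpha,\beta}L_{P_{\alpha\beta}(\theta^I,\theta^{I'})}\big(\partial^\alpha u\,\partial^\beta v\big). \tag{5}
$$

Its order is at most $\nu(1+q/2)+\nu q^2/4\le\nu(1+q/2)^2$. ∎

### C. Returning to the original algebra

Tensoring with a Clifford algebra and changing coordinates both preserve locality. It remains to undo the rescalings. Conjugation by $\varrho$ can create negative powers of $\hbar$, so this needs a separate argument.

**Lemma 3.** *If $K(\Pi^\flat)$ is equivalent to a local product, then so is $K(\Pi)$.*

*Proof.* Let $g$ be an equivalence from $K(\Pi^\flat)$ to a local product $\ast$. Then $g\varrho$ carries $K(\Pi)$ to $\ast$.

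Regard $g$ as a block matrix of operators, with blocks indexed by the degree in $\theta$. Solving order by order in $\hbar$, factor it as $g=u_-u_+\delta$. Here $u_\pm$ are unipotent block triangular, $\delta$ is block diagonal, and all three are even and equal to $1+O(\hbar)$.

Choose an integer $n>\kappa q$, and let $v_\pm$ be the truncations of $u_\pm$ modulo $\hbar^n$. These operators have locally bounded order. So do their inverses, which are finite geometric series. With $S=v_-v_+\varrho$, the product $S^{-1}(Sa\ast Sb)$ therefore has locally bounded order.

Now $S=g\varrho W$, and $\delta$ commutes with $\varrho$, so

$$
W=\delta^{-1}\varrho^{-1}\big(u_+^{-1}u_-^{-1}v_-v_+\big)\varrho .
$$

The factor in parentheses is $1+O(\hbar^n)$. Conjugation by $\varrho$ multiplies its blocks by integer powers $\hbar^j$ with $j\ge-\kappa q$. Thus $W=1+O(\hbar)$, and the product just obtained is the transform of $K(\Pi)$ by $W$.

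Finally, compose $W$ on the right with pointwise multiplication by $W^{-1}(1)$. This restores the unit and does not change the order. ∎

Lemmas 1–3 prove that (N) is sufficient in Theorem 2.

## IV. Obstructions to locality

We now show that a local product forces (N), however fast the orders of the equivalence grow. The idea is that a local algebra has a faithful matrix representation whose entries are differential operators of finite order.

Fix $x_0\in U$. Let $\mathbb F$ be the algebraic closure of the fraction field of $\mathbb C[[x-x_0]]$. The derivations $\partial_m$ extend uniquely to $\mathbb F$. The field of Puiseux series

$$\Omega=\bigcup_n\mathbb F((\hbar^{1/n}))$$

is algebraically closed.

Replacing coefficients by their Taylor series turns any star product into a product on $\Omega[\theta]$. An identity between differential operators holds on $U$ exactly when it holds over $\Omega$ for every $x_0$.

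A *formal operator* is a Laurent series in some $\hbar^{1/n}$ whose coefficients are differential operators over $\mathbb F$. It has *finite order* if their orders are bounded. The isomorphism (2) and its inverse are formal operators.

We shall use the following observation.

> $(*)$ Let $P,P'$ be nonzero differential operators of finite order with values in $\Omega$. If $P'=\psi\circ P$ for a field endomorphism $\psi$ of $\Omega$, then $\psi=\mathrm{id}$. The same holds over $\mathbb F$.

To prove it, take $f\in\Omega$ and let $R$ denote precomposition with multiplication by $f$. For large $n$, the operator $(R-f)^n$ kills both $P$ and $P'$. Applying $\psi$ to the equation for $P$ gives $(R-\psi(f))^nP'=0$. If $\psi(f)\ne f$, these two polynomials in $R$ are coprime, and so $P'=0$.

**Proposition 4.** *Let $\star$ be local near $x_0$. Suppose that $\mathcal A=(\Omega[\theta],\star)$ is isomorphic to $\mathrm{Cl}_r\otimes K(\Pi^\perp)$, where $C_{\Pi^\perp}=0$ over $\Omega$. Suppose that the isomorphism and its inverse are even formal operators. Then $K(\Pi^\perp)$ satisfies* (N) *over $\Omega$.*

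*Proof.* Again there are four steps.

*Step 1: a finite-dimensional representation.* Let $\mathrm{pr}_I$ extract the coefficient of $\theta^I$. Let $V$ be the $\Omega$-span of all the operators

$$g\longmapsto\mathrm{pr}_I(f\star g),\qquad f\in\mathcal A .$$

Their orders are bounded, so $V$ is finite-dimensional over $\Omega$.

By associativity, $(P\cdot h)(g)=P(h\star g)$ defines an $\Omega$-linear right action of $\mathcal A$ on $V$. Taking $f=g=1$ shows that this action is faithful. By locality, every matrix entry of the action is a differential operator of finite order in $h$.

*Step 2: traces.* Let $V_1,\dots,V_s$ be the composition factors of $V$, ignoring parity. For even $h$ put

$$\tau_i(h)=\frac{\operatorname{tr}_{V_i}(h)}{\dim V_i}.$$

Each $\tau_i$ has finite order, and $\tau_i(1)=1$.

In the rest of the proof, $J$ and $B$ refer to $K(\Pi^\perp)$. The ideal $\mathrm{Cl}_r\otimes J$ is nilpotent, so it acts as zero on each $V_i$.

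Write an even element as $h=\sum_I\eta^I\otimes h_I$. The terms with $|I|$ odd lie in this ideal. Each term with $|I|$ even and nonzero anticommutes with an invertible $\eta^a$, and so has zero trace. Therefore

$$
\tau_i=\phi_i\circ\Delta,\qquad \Delta h=h_\emptyset\bmod J\in B. \tag{6}
$$

Here $\phi_i:B\to\Omega$ is the normalized trace of the action of $B$ on $V_i$. It is a formal operator, it vanishes on commutators, and $\phi_i(1)=1$. The map $\Delta$ does not depend on $i$.

*Step 3: $B$ is commutative.* Otherwise the leading coefficient in $\hbar$ of its commutator is a nonzero biderivation. Fixing one argument gives a nonzero vector field $X$ over $\mathbb F$.

Let $Q\neq0$ be the leading coefficient of $\phi_i$. Since $\phi_i$ kills commutators, $Q\circ X=0$. This is impossible, because the principal symbol of $Q\circ X$ is the product of two nonzero symbols.

*Step 4: all factors have the same character.* Now $B$ is central in $\mathrm{Cl}_r\otimes B$. By Schur's lemma it acts on $V_i$ by scalars, so $\phi_i$ is a ring homomorphism.

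Write $\phi_i=\hbar^aQ+\cdots$ with $Q\ne0$. Since $\phi_i(1)=1$, we have $a\le0$. If $a<0$, multiplicativity gives $Q(f)Q(g)=0$ for all $f,g$, a contradiction. Thus $a=0$, and $Q$ is a field endomorphism of $\mathbb F$. By $(*)$ with $P=\mathrm{id}$, it is the identity. In particular, $\phi_i$ is bijective.

The map $\psi=\phi_j\circ\phi_i^{-1}$ is then a field automorphism of $\Omega$. Equation (6) gives $\tau_j=\psi\circ\tau_i$. By $(*)$, all the $\phi_i$ are equal to a single $\phi$.

It follows that the transverse coordinate $x^m$ acts on $V$ as the scalar $\phi(x^m)$ plus a nilpotent matrix. Its adjoint action on $\operatorname{End}V$ is nilpotent. By faithfulness, $\operatorname{ad}x^m$ is nilpotent on $\mathcal A$, and hence on $\mathrm{gr}^1$. ∎

Over $\Omega$, the algebra $B$ is a field and $\mathrm{gr}^1$ has dimension at most $q$ over it. Thus $(\operatorname{ad}x^m)^q=0$ on $\mathrm{gr}^1$, with an exponent independent of $x_0$. Applying Proposition 4 to (2) at every point completes the proof of Theorem 2.

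## V. Local nonanticommutative deformations from the Poisson bracket

Condition (N) concerns the quantum algebra. To read it off from the bracket, we must show that the corrections at higher orders in $\hbar$ do not spoil nilpotency. The matrices $\Psi^m$ need not be triangular in any smooth frame, so we again work with Taylor series.

**Lemma 5.** *Suppose that $C_\Pi=0$, that $\Theta_\Pi=0$, and that the matrices $\Psi^m_\Pi$ are nilpotent. Then $K(\Pi)$ satisfies* (N).

*Proof.* Condition (N) involves only the graded algebra $K(\Pi_0)$. It suffices to show that $B$ is commutative and that $(\operatorname{ad}f)^q=0$ on $\mathrm{gr}^1$ for all $f\in B$. These are identities between differential operators, so we may check them at each $x_0$ over the discrete valuation ring $\mathfrak o=\mathbb F[[\hbar]]$.

Let $L=\bigoplus_a\mathfrak o\,\theta^a$. Each $X^m=\Pi_0(x^m,\cdot\,)$ is $\mathfrak o$-linear and nilpotent on $L$. By the Jacobi identity, the $X^m$ commute and are derivations of $\Pi_0$.

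We first find a basis of $L$ and weights for its elements such that

$$
\text{every term of }\Pi_0\text{ has weight}\ge0,\quad\text{and every term of each }X^m\text{ has weight}>0. \tag{7}
$$

The derivative along a basis element has the opposite weight, and $x$ has weight zero.

We use the monodromy filtration [15, §1.6]. In characteristic zero, a nilpotent endomorphism $X$ defines a canonical finite decreasing filtration $W$ with $XW^i\subset W^{i+2}$. Linear maps commuting with $X$ preserve $W$. The filtration of $X\otimes1+1\otimes X$ is the tensor product filtration. These facts also hold in infinite dimension, since the space is still a direct sum of Jordan blocks.

Apply this to $X^1$ on $L[\hbar^{-1}]$. Multiplication by scalars and all the $X^m$ preserve $W$. So does the bracket, because it is a $\mathbb C$-linear map

$$L[\hbar^{-1}]\otimes_{\mathbb C}L[\hbar^{-1}]\longrightarrow\Lambda^2L[\hbar^{-1}]$$

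commuting with $X^1$.

The submodules $W^i\cap L$ are direct summands. Choose a basis adapted to them, and give each basis element its level in $W$ as weight. Then all terms of $\Pi_0$ have nonnegative weight, and those of $X^1$ have positive weight.

The part of $\Pi_0$ of weight zero is again a Poisson bracket. Its operators $X^m$ are nilpotent and preserve the grading, and its $X^1$ vanishes. Repeat the construction for this part and for $X^2$. The new basis can be chosen homogeneous for the first grading, so the earlier inequalities persist.

After $p$ steps we have gradings $w_1,\dots,w_p$ for which (7) holds lexicographically. For large $s$, the weight $\sum_js^{p-j}w_j$ satisfies (7).

Multiplying one basis element by a unit, we may assume that the change of basis has determinant one. Over the local ring $\mathfrak o$ it is then a product of elementary substitutions. By the Appendix, these induce isomorphisms of the products which preserve the degree in $\theta$. We may therefore work in the new basis.

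For $f\in\mathfrak o$, every term of $f\star g-fg$ or of $g\star f-fg$ differentiates $f$ with respect to $x$. Such a derivative comes from a term of some $X^m\wedge\partial_m$ in $\Pi_0$. By (K1) and (7), $\operatorname{ad}f$ strictly raises the weight.

On $\mathrm{gr}^0$ only the weight zero occurs, so $B$ is commutative. On $\mathrm{gr}^1$ at most $q$ weights occur, so $(\operatorname{ad}f)^q=0$. ∎

*Proof of Theorem 1.* For $\Pi=\hbar\pi$, one application of Lemma 1 gives $\Pi^\perp=\hbar\pi^\perp$. The bracket $\pi^\perp$ has the same $\Theta$ as $\pi$. When $\Theta=0$, its matrices $\Psi^m$ are those of $\pi$ restricted to $\ker C$.

If $\pi$ is nilpotent, Lemma 5 gives (N). Lemma 2 then gives a local transverse product, and returning to the original coordinates adds at most $q$ to its order. This is the bound $N(q)$.

Conversely, suppose that $K(\hbar\pi)$ is equivalent to a local product. Then (N) holds by Theorem 2. At leading order in $\hbar$, commutativity of $B$ says that $\Theta=0$. Nilpotency of $\operatorname{ad}x^m$ says that $\Psi^m$ is nilpotent on $\ker C$. ∎

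Theorem 2 also gives an obstruction which needs no assumption on the rank or on the equivalence class.

**Corollary 6.** *If $\pi$ has any local star product, then*

$$
\Theta=0,\qquad \operatorname{tr}\,(\xi_m\Psi^m)^{2j+1}=0\quad\text{for all }\xi\in\mathbb C^p,\ j\ge0. \tag{8}
$$

*Proof.* Write the product as $K(\Pi)$ up to equivalence. By continuity, it suffices to work on balls where $\Pi$ has constant type. There (N) holds. So the first-order term of $\Pi^\perp$ has $\Theta=0$ and commuting nilpotent matrices $\Psi^m$, and it satisfies (8).

Now reverse the steps leading to (2). Rescaling changes neither $\Theta$ nor $\Psi$. Splitting does not change $\Theta$. In a splitting step, $\xi_m\Psi^m$ restricts to the transverse matrix on the kernel of the first-order form $C$. On the quotient it is antisymmetric for a nondegenerate form, and contributes nothing to odd traces. ∎

**Diagonal brackets.** Let $\{x^m,\theta^a\}=\lambda_a^m\theta^a$, with constant charge vectors $\lambda_a$ and all other brackets of coordinates zero. By Theorem 1, the Kontsevich product is equivalent to a local one only when all charges vanish. Nevertheless, *some local star product exists if and only if the nonzero charges occur in opposite pairs.*

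Necessity follows from (8). For sufficiency, let $c$ be the constant bracket pairing the coordinates of opposite charge, and take $\Pi=\hbar\pi+\hbar^2c$. Rescaling gives $\Pi^\flat=\hbar(\pi+c)$. Subtracting from $x^m$ the quadratic Hamiltonian of $\Psi^m$ leaves a vanishing transverse bracket, so Theorem 2 applies.

For $\{x,\theta^\pm\}=\pm\theta^\pm$ such a product can be written down. It is induced from matrix multiplication by

$$
f+a\theta^++b\theta^-+g\,\theta^+\theta^-\;\longmapsto\;
\begin{pmatrix} f+\frac\hbar2f'+\frac{\hbar^2}2g&\hbar a\\[2pt] \hbar b& f-\frac\hbar2f'-\frac{\hbar^2}2g\end{pmatrix}.
$$

The image is closed under multiplication by the Leibniz rule. The product is polynomial in $\hbar$, has order two, and satisfies

$$[x,\theta^\pm]_\star=\pm\hbar\theta^\pm,\qquad\theta^+\star\theta^-+\theta^-\star\theta^+=\hbar^2 .$$

Thus the necessity statement in Theorem 1 cannot be extended to all equivalence classes.

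**A jump in the rank.** Let $c(y)$ be smooth, flat at $y=0$, and nonzero elsewhere. Consider

$$\{\theta^+,\theta^-\}=c(y),\qquad\{x,\theta^\pm\}=\pm y\,\theta^\pm,$$

with $y$ central. This bracket is nilpotent at every point. However, at a point with $y=0$, the Taylor series of $C$ vanishes, while $\Psi=\mathrm{diag}(y,-y)$ is not nilpotent over $\mathbb F$. By Proposition 4 with $r=0$, its Kontsevich product is not equivalent to a local one there. Constant rank therefore cannot be omitted from Theorem 1. We do not have a criterion at points where the type jumps.

**Chiral superspace.** If $\pi$ is nilpotent and $C$ has constant corank at most one, then $\pi^\perp=0$. In the coordinates of Lemma 1 the product is the Clifford product, a polynomial in $\hbar$ of degree at most $q$. This contains the truncated products of [1,3], and allows $\theta$-dependent and mixed brackets.

For any nilpotent bracket of constant rank on chiral superspace $(y,\theta)$, we may perform the construction there and adjoin $\bar\theta$ as a spectator. Then $\bar D=-\partial/\partial\bar\theta$ is a derivation, and chirality is preserved. We make no claim of invariance under the undeformed supercharges, which a general background already breaks.

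**Numerical values of $\hbar$.** Suppose that, for some $\hbar\ne0$, a star product converges uniformly on compact sets for all smooth superfields. By the Banach–Steinhaus theorem, the operators $\hbar^rM_r$ are then equicontinuous on each compact set, so the product is local. Conditions (N) and (8) are therefore necessary for such convergence as well. Apart from the polynomial products above, our products are formal series in $\hbar$, and we have not proved that they converge. For convergence on smaller function spaces see [16].

## Appendix A: Conventions and the graph formula

Brackets, commutators and tensor products follow the Koszul sign rule. The usual factor $\mathrm i$ is absorbed in $\hbar$. The signs in the graded formality theorem [12] depend only on parity, so it applies to even brackets which are not homogeneous in $\theta$. We write $\mathcal U_n$ for the components of the formality morphism.

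*Property* (K3). Let $\varphi_t$ be a smooth path of changes of coordinates, generated by vector fields $X_t$, and put $\Pi_t=\varphi_t\Pi$. The $L_\infty$ relations say that $\partial_tK(\Pi_t)$ is the infinitesimal conjugation of $K(\Pi_t)$ by

$$
\hat X_t=\sum_{n\ge0}\frac1{n!}\,\mathcal U_{n+1}(X_t,\Pi_t,\dots,\Pi_t)=X_t+O(\hbar).
$$

Integrating $\partial_tT_t=\hat X_tT_t$ order by order gives an isomorphism of the stated form.

Every change of coordinates is joined to the identity by such a path. For its linear part, this follows because $U$ is contractible and $GL_q(\mathbb C)$ is connected. The remaining part is the exponential of a nilpotent vector field.

For an elementary substitution $\theta^a\mapsto\theta^a+tf\theta^b$ with $a\ne b$, everything is polynomial in $t$ at each order in $\hbar$. The argument is then algebraic and holds over $\mathbb F[[\hbar]]$. If $\Pi$ has degree zero, so do $\hat X_t$ and $T_t$.

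*Property* (K4). A vertex carrying the constant bracket has no incoming arrows, and must send one arrow to each of the two factors. Its integral is independent of the other vertices. These vertices therefore sum to the Moyal exponential, which multiplies the remaining graphs.
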